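\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}{Example}[section]

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\Ric}{{\bf Ric}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\eu}{{\rm e}}
\newcommand{\qed}{\hspace*{\fill}Q.E.D.}

\title{\Large Einstein Finsler Metrics with ${\bf S}=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Riemannian Einstein metric in dimension three has constant curvature, and a closed Riemannian Einstein four-manifold has nonnegative Euler characteristic. We prove both statements for all Finsler metrics with vanishing S-curvature. In particular, $\Ric=0$ and ${\bf S}=0$ imply ${\bf K}=0$ in dimension three, and manifolds such as $\mathbb S^1\times\mathbb S^2$, $\mathbb S^1\times\mathbb S^3$ and $\mathbb T^4\#\mathbb T^4$ carry no Einstein Finsler metric with ${\bf S}=0$. The four-dimensional result comes from a new Gauss-Bonnet formula, whose integrand is shown to be nonnegative by the Hodge-Riemann relations for convex valuations. We also prove the Schur lemma for these metrics in every dimension $n\geq 3$.
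\end{abstract}

\section{Introduction}

A central question in Finsler geometry, due to S. S. Chern, asks whether every manifold admits an Einstein Finsler metric (see \cite{Ba}\cite{BaRo}). Here a Finsler metric $F$ on an $n$-manifold is called {\it Einstein} if
\be
\Ric=(n-1)\lambda F^2 \label{Einstein}
\ee
for a scalar function $\lambda=\lambda(x)$. For Riemannian metrics the answer is negative, for two classical reasons. In dimension three, an Einstein metric has constant curvature. In dimension four, M. Berger proved that a closed Einstein manifold has nonnegative Euler characteristic (see \cite{Be}). Both facts are proved by the linear algebra of the curvature tensor. For a Finsler metric, the curvature at a point is a tensor field on the indicatrix, and (\ref{Einstein}) prescribes only its trace. So these proofs do not apply.

In \cite{Sh1}, Z. Shen used the shortest time problem to construct non-Berwald metrics with ${\bf K}=0$ and ${\bf S}=0$, where ${\bf K}$ is the flag curvature and ${\bf S}$ is the S-curvature. He asked whether a three-dimensional Randers metric can satisfy $\Ric=0$, ${\bf S}=0$ and ${\bf K}\neq 0$. D. Bao and C. Robles \cite{BaRo} showed that it cannot, by reducing the Einstein equation for Randers metrics to the Riemannian one. They also showed that Einstein Randers metrics have constant S-curvature. No such reduction is available for general metrics. Other Einstein metrics with ${\bf S}=0$ are constructed in \cite{HuSh}, and there are {\it singular} Einstein metrics on $\mathbb S^3$ whose flag curvature is not constant \cite{ChSh} (see also \cite{Hu}).

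In this paper we show that both Riemannian obstructions hold for Einstein metrics with ${\bf S}=0$, with no assumption on the form of $F$, on its reversibility, or on the sign of $\lambda$. All metrics are $C^\infty$ and strongly convex on $TM\setminus\{0\}$, and all manifolds are connected.

In dimension three, a weaker hypothesis suffices. The Berwald curvature tensor has a Ricci tensor $\Ric_{jl}$ \cite{LiSh1}\cite{LiSh2}, and we consider the Einstein equation in tensor form,
\be
\Ric_{jl}=(n-1)\lambda\, g_{jl}. \label{tensorEinstein}
\ee
This is equivalent to (\ref{Einstein}) together with the vanishing of the $\chi$-curvature. It holds for every metric of constant flag curvature. It also holds for every Einstein metric with {\it isotropic S-curvature}, ${\bf S}=(n+1)c(x)F$ (Proposition \ref{propiso}).

\begin{thm}\label{thm3}
Let $F$ be a Finsler metric on a $3$-manifold. Suppose that $F$ satisfies (\ref{tensorEinstein}); for instance, suppose that $F$ is Einstein with isotropic S-curvature. Then $F$ has constant flag curvature. In particular,
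\[ \Ric=0,\ \ {\bf S}=0\ \ \ \Longrightarrow\ \ \ {\bf K}=0. \]
\end{thm}

Theorem \ref{thm3} is local, and it settles Shen's question for all Finsler metrics.

Our main result concerns dimension four. Let $\eu(M)$ be the Euler characteristic, and let $dV$ and $\Vol(M)$ be the Busemann-Hausdorff volume form and volume. For an Einstein metric, denote by $W$ the trace-free part of the Riemann curvature and by $\|W\|^2(x)$ the integral of $\tr (W^2)$ over the indicatrix at $x$; see (\ref{W}) and (\ref{normW}).

\begin{thm}\label{thm4}
Let $(M,F)$ be a closed Einstein Finsler $4$-manifold with isotropic S-curvature. Then $\lambda$ is constant, ${\bf S}=0$, and
\be
\eu(M)\ \geq\ \frac{3\lambda^2}{4\pi^2}\,\Vol(M)+\frac{7}{36\pi^4}\int_M\|W\|^2\,dV. \label{Berger}
\ee
Moreover, $\eu(M)=3\lambda^2\Vol(M)/(4\pi^2)$ if and only if $F$ has constant flag curvature, and $\eu(M)=0$ if and only if $F$ is locally Minkowskian.
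\end{thm}

Thus Chern's question has a negative answer for these classes of metrics.

\begin{cor}\label{corChern}
{\rm (a)} A closed $3$-manifold admits a Finsler metric satisfying (\ref{tensorEinstein}) if and only if it admits a Riemannian metric of constant curvature. The same is true for Einstein metrics with isotropic S-curvature.

{\rm (b)} Let $M$ be a closed $4$-manifold. Suppose that $\eu(M)<0$, or that $\eu(M)=0$ and $M$ admits no flat Riemannian metric. Then $M$ admits no Einstein Finsler metric with isotropic S-curvature.
\end{cor}

Part (a) excludes $\mathbb S^1\times\mathbb S^2$. Part (b) excludes $\mathbb S^1\times\mathbb S^3$, $\mathbb S^2\times \mathbb T^2$, $\mathbb T^4\#\mathbb T^4$, and the connected sum of any closed $4$-manifold with sufficiently many copies of $\mathbb S^1\times\mathbb S^3$.

The constancy of $\lambda$ is a special case of the following Schur lemma. Schur lemmas are known for Randers metrics \cite{BaRo} and for weakly Landsberg metrics \cite{Vi}. As in \cite{Vi}, we average over the tangent space.

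\begin{thm}\label{thmSchur}
If a Finsler metric on a manifold of dimension $n\geq3$ satisfies (\ref{tensorEinstein}), then $\lambda$ is constant.
\end{thm}

All the proofs start from one observation. Under (\ref{tensorEinstein}), the tensor $W$ defines a {\it closed} differential form on each indicatrix. In dimension three this form vanishes, by an integration by parts of the kind used in the uniqueness theorem for the Minkowski problem. In dimension four it defines a valuation on the convex bodies of $T_xM$, and this valuation is primitive with respect to the unit ball of $F$. We express $\eu(M)$ through $\lambda$, $\|W\|^2$ and the square of this valuation (Theorem \ref{thmGB}). Unlike the Gauss-Bonnet formula of Bao and Chern \cite{BaCh}, ours involves no curvature other than the Riemann curvature. The square is nonnegative by the Hodge-Riemann relations of Kotrbat\'y and Wannerer \cite{KoWa} (see also \cite{BKW}).

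We do not settle Chern's question for Einstein metrics with $\chi\neq0$.

\section{Preliminaries}

This section fixes the notation and collects the standard identities that we use; see \cite{BaChSh}\cite{Sh2}\cite{LiSh2}.

Let $F$ be a Finsler metric on an $n$-manifold $M$. A dot denotes a derivative in $y$, so $f_{\cdot k}=\pa f/\pa y^k$. Put
\[ g_{ij}:=\tfrac12[F^2]_{\cdot i\cdot j},\ \ \ \ \ \ell_k:=F_{\cdot k},\ \ \ \ \ y_k:=g_{kj}y^j=F\ell_k. \]
We use only coordinates in which $dV=|dx^1\cdots dx^n|$. They exist near every point. In such coordinates, the set $\{y\,|\,F(x,y)<1\}$ has the volume of the Euclidean unit ball for each $x$.

Let $G^i$ be the geodesic coefficients, and set
\[ N^i_k:=G^i_{\cdot k},\ \ \ \ \ \Gamma^i_{jk}:=G^i_{\cdot j\cdot k},\ \ \ \ \ \delta_k:=\frac{\pa}{\pa x^k}-N^i_k\frac{\pa}{\pa y^i}. \]
A semicolon denotes the horizontal covariant derivative of the Berwald connection $\Gamma^i_{jk}$. We have $F_{;k}=0$, $y^i_{\ ;k}=0$ and $y_{j;k}=0$. The Riemann curvature and the Ricci curvature are given by
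\[ R^i_{\ kl}:=\delta_kN^i_l-\delta_lN^i_k,\ \ \ \ \ R^i_{\ k}:=R^i_{\ kl}y^l,\ \ \ \ \ \Ric:=R^i_{\ i}. \]
The endomorphism $R^i_{\ k}$ annihilates $y$ and is self-adjoint with respect to $g_{ij}$. Further, $y_iR^i_{\ kl}=0$ and
\begin{eqnarray}
&& 3R^i_{\ kl}=R^i_{\ k\cdot l}-R^i_{\ l\cdot k}, \label{Rkl}\\
&& R^i_{\ kl;m}+R^i_{\ lm;k}+R^i_{\ mk;l}=0. \label{Bianchi}
\end{eqnarray}
The flag curvature equals $\lambda(x)$ if and only if $R^i_{\ k}=\lambda(F^2\delta^i_k-y^iy_k)$.

In our coordinates the S-curvature is
\[ {\bf S}=N^m_m. \]
It is the derivative along geodesics of the distortion $\ln\sqrt{\det(g_{ij})}$, which is a function on the unit tangent bundle. The $\chi$-curvature has the two expressions
\be
\chi_k=\tfrac12\big({\bf S}_{\cdot k;m}y^m-{\bf S}_{;k}\big)=-\tfrac16\big(2R^i_{\ k\cdot i}+\Ric_{\cdot k}\big). \label{chi}
\ee
The Ricci tensor is $\Ric_{jl}:=R^i_{\ il\cdot j}$. By (\ref{Rkl}) and (\ref{chi}),
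\[ \Ric_{jl}=\tfrac12\Ric_{\cdot j\cdot l}+\chi_{l\cdot j}. \]
Note that $\chi_ly^l=0$ and $\chi_{l\cdot j}y^j=\chi_l$. Contracting with $y^jy^l$, and then with $y^j$ alone, we see that (\ref{tensorEinstein}) holds if and only if $F$ is Einstein and $\chi=0$.

We will use the following theorem of Akbar-Zadeh.

\begin{thm}\label{thmAZ} {\rm (\cite{AZ})}
Let $(M,F)$ be a closed Finsler manifold of constant flag curvature $\lambda$. If $\lambda<0$, then $F$ is Riemannian. If $\lambda=0$, then $F$ is locally Minkowskian.
\end{thm}

\section{Einstein Metrics with $\chi=0$}

In this section we compute the vertical divergence of $W$ and prove Theorem \ref{thmSchur}.

Let $F$ be an Einstein metric. Define
\be
W^i_{\ k}:=R^i_{\ k}-\lambda\,(F^2\delta^i_k-y^iy_k). \label{W}
\ee
It is positively homogeneous of degree two in $y$, and
\be
W^i_{\ k}y^k=0,\ \ \ \ y_iW^i_{\ k}=0,\ \ \ \ W^i_{\ i}=0,\ \ \ \ g_{li}W^i_{\ k}=g_{ki}W^i_{\ l}. \label{Walg}
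\ee
Since $(F^2\delta^i_k-y^iy_k)_{\cdot i}=(1-n)y_k$ and $\Ric_{\cdot k}=2(n-1)\lambda y_k$, it follows from (\ref{chi}) that
\be
W^i_{\ k\cdot i}=-3\chi_k. \label{divW}
\ee
By (\ref{Rkl}),
\be
R^i_{\ kl}=\lambda\,(y_l\delta^i_k-y_k\delta^i_l)+W^i_{\ kl},\ \ \ \ \ W^i_{\ kl}:=\tfrac13\big(W^i_{\ k\cdot l}-W^i_{\ l\cdot k}\big). \label{decomp}
\ee

Let $f=f(x,y)$ be smooth for $y\neq0$ and positively homogeneous in $y$ of nonnegative degree. Put
\[ \rho:=(2\pi)^{-n/2}e^{-F^2/2},\ \ \ \ \ \ \langle f\rangle(x):=\int_{T_xM}f\rho\;dy^1\cdots dy^n. \]
Then $\langle1\rangle=1$. Integration by parts gives $\langle f_{\cdot k}\rangle=\langle y_kf\rangle$. In particular,
\be
\langle y^jy_k\rangle=\delta^j_k,\ \ \ \ \ \ \langle F^2\rangle=n. \label{moments}
\ee
Since $y_iW^i_{\ k}=0$, we have $\langle(W^i_{\ k}f)_{\cdot i}\rangle=0$. So by (\ref{divW}),
\be
\langle W^i_{\ k}f_{\cdot i}\rangle=3\langle\chi_kf\rangle. \label{average}
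\ee

\begin{prop}\label{propiso}
Let $F$ be an Einstein metric with ${\bf S}=(n+1)c(x)F$, where $n\geq2$. Then $c$ is constant and $\chi=0$. If the manifold is closed, then ${\bf S}=0$.
\end{prop}
{\it Proof}: Write $c_k=\pa c/\pa x^k$. By (\ref{chi}),
\[ F\chi_k=\frac{n+1}{2}\big(c_my^my_k-c_kF^2\big). \]
Taking $f=F$ in (\ref{average}) gives $\langle F\chi_k\rangle=0$. By (\ref{moments}), $(1-n)c_k=0$. Hence $c$ is constant and $\chi=0$. On a closed manifold the distortion is bounded, and its derivative along every unit speed geodesic is $(n+1)c$. Thus $c=0$. \qed

\bigskip
\noindent{\it Proof of Theorem \ref{thmSchur}}: Write $\lambda_m=\pa\lambda/\pa x^m$ and $\lambda_0=\lambda_my^m$. Setting $k=i$ in (\ref{Bianchi}) and contracting with $y^l$, we get
\[ \Ric_{;m}-R^i_{\ m;i}+R^i_{\ mi;l}\,y^l=0. \]
Since $\chi=0$, (\ref{divW}) and (\ref{decomp}) give $R^i_{\ mi}=-(n-1)\lambda y_m$. By (\ref{W}),
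\[ R^i_{\ m;i}=\lambda_mF^2-\lambda_0y_m+W^i_{\ m;i}. \]
Therefore
\be
(n-2)\big(\lambda_mF^2-\lambda_0y_m\big)=W^i_{\ m;i}=\delta_iW^i_{\ m}+W^p_{\ m}{\bf S}_{\cdot p}-W^i_{\ p}(N^p_m)_{\cdot i}. \label{contracted}
\ee
By (\ref{moments}), the left side has average $(n-2)(n-1)\lambda_m$. By (\ref{average}), the last two terms on the right have average zero.

It remains to treat $\delta_iW^i_{\ m}$. Since $\delta_i\rho=0$,
\[ (\delta_if)\rho=\frac{\pa(f\rho)}{\pa x^i}-(N^p_if\rho)_{\cdot p}+{\bf S}_{\cdot i}f\rho. \]
Hence
\[ \langle\delta_iW^i_{\ m}\rangle=\frac{\pa}{\pa x^i}\langle W^i_{\ m}\rangle+\langle W^i_{\ m}{\bf S}_{\cdot i}\rangle. \]
Both averages on the right vanish identically, by (\ref{average}) with $f=y^i$ and with $f={\bf S}$. We conclude that $(n-2)(n-1)\lambda_m=0$. \qed

\section{Proof of Theorem \ref{thm3}}\label{sec3}

We first rewrite the equation $\chi=0$ in terms of differential forms. This is done in any dimension.

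Fix $x\in M$. Let $V:=T_xM$, and let $\Sigma:=\{y\in V\,|\,F(x,y)=1\}$ be the indicatrix. On $V\setminus\{0\}$ put
\[ e_k:=\frac{\pa}{\pa y^k},\ \ \ \ {\bf y}:=y^ke_k,\ \ \ \ W_k:=W^i_{\ k}e_i,\ \ \ \ \mu:=dy^1\wedge\cdots\wedge dy^n. \]
The $W_k$ are tangent to $\Sigma$. We orient $\Sigma$ by the volume form $\omega:=(\iota_{\bf y}\mu)|_\Sigma$, whose total mass is the volume of the unit sphere $\mathbb S^{n-1}$. Define
\be
\|W\|^2(x):=\int_\Sigma\tr(W^2)\,\omega. \label{normW}
\ee
Since $W$ is self-adjoint, $\|W\|^2(x)=0$ only if $W=0$ at $x$.

We work with forms on $V\times\Sigma$ that are invariant under the translations of $V$. The linear coordinates on the first factor are denoted by $x^k$. A form of {\it type $(p,q)$} is a sum of terms $dx^{k_1}\wedge\cdots\wedge dx^{k_p}\wedge\eta$, where $\eta$ is a $q$-form on $\Sigma$. Since $\Sigma$ is a sphere, a closed form of type $(p,q)$ with $0<q<n-1$ is the differential of a form of type $(p,q-1)$. Let
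\[ \alpha:=\ell_k\,dx^k,\ \ \ \ \ \ \beta:=dx^k\wedge\iota_{W_k}\omega. \]

\begin{lem}\label{lemclosed}
If $F$ is Einstein and $\chi=0$, then $d\beta=0$ and $d\alpha\wedge\beta=0$.
\end{lem}
{\it Proof}: By (\ref{divW}), the form $\iota_{W_k}\mu$ is closed. It is homogeneous of degree $n+1$. By Cartan's formula,
\be
d(\iota_{W_k}\iota_{\bf y}\mu)=-d(\iota_{\bf y}\iota_{W_k}\mu)=-(n+1)\,\iota_{W_k}\mu. \label{Cartan}
\ee
The right side restricts to zero on $\Sigma$, because $W_k$ is tangent to $\Sigma$. Thus $d\beta=0$. Next, on $\Sigma$ we have
\[ d\ell_l\wedge\iota_{W_k}\omega=W_k(\ell_l)\,\omega=g_{li}W^i_{\ k}\,\omega. \]
This is symmetric in $k$ and $l$ by (\ref{Walg}). Hence $d\alpha\wedge\beta=0$. \qed

\bigskip
\noindent{\it Proof of Theorem \ref{thm3}}: By Proposition \ref{propiso}, we may assume that $F$ is Einstein and $\chi=0$. Since $n=3$, the closed form $\beta$ has type $(1,1)$. So $\beta=d\eta$ with $\eta$ of type $(1,0)$. By Lemma \ref{lemclosed},
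\be
d(\alpha\wedge\eta\wedge\beta)=-\alpha\wedge\beta\wedge\beta. \label{exact3}
\ee

Let $y\in\Sigma$. Choose a basis $v_1,v_2$ of $T_y\Sigma$ with $\omega(v_1,v_2)=1$, $Wv_1=wv_1$ and $Wv_2=-wv_2$. Let $\theta^1,\theta^2$ be the dual basis of $T^*_y\Sigma$. Let $\xi^0,\xi^1,\xi^2$ be the constant $1$-forms on the factor $V$ dual to $y,v_1,v_2$. At $y$,
\[ \alpha=\xi^0,\ \ \ \ \ \ \beta=w\,(\xi^1\wedge\theta^2+\xi^2\wedge\theta^1). \]
Thus
\[ \alpha\wedge\beta\wedge\beta=2w^2\,\xi^0\wedge\xi^1\wedge\xi^2\wedge\theta^1\wedge\theta^2=\tr(W^2)\;dx^1\wedge dx^2\wedge dx^3\wedge\omega. \]
Integrating (\ref{exact3}) over $\Sigma$, we obtain $\|W\|^2(x)=0$. Hence $W=0$ and ${\bf K}=\lambda$. By Theorem \ref{thmSchur}, $\lambda$ is constant. \qed

\section{A Gauss-Bonnet Formula for Metrics with ${\bf S}=0$}

In this section $n=4$. We first give a formula for $\eu(M)$ that holds whenever ${\bf S}=0$, and then evaluate it for Einstein metrics.

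We keep the notation of Section \ref{sec3}. For forms $a$ and $\Phi$ of types $(2,1)$ and $(2,2)$ on $V\times\Sigma$, define a number $[a,\Phi]$ by
\[ \int_\Sigma a\wedge\Phi=[a,\Phi]\;dx^1\wedge dx^2\wedge dx^3\wedge dx^4. \]
If $a$ and $b$ have type $(2,1)$, then by Stokes' theorem,
\be
[a,db]=[b,da]. \label{sym}
\ee
For a family $U=(U_{kl})$ of vector fields tangent to $\Sigma$, skew in $k$ and $l$, put
\[ \Phi_U:=\tfrac12\,dx^k\wedge dx^l\wedge\iota_{U_{kl}}\omega. \]
The curvature gives such a family, $R_{kl}:=R^i_{\ kl}e_i$.

\begin{prop}\label{propGB}
Let $(M,F)$ be a closed oriented Finsler $4$-manifold with ${\bf S}=0$. At each point $\Phi_R$ is exact, say $\Phi_R=dA$. The number $[A,\Phi_R]$ does not depend on the choice of $A$, and
\be
4\pi^4\,\eu(M)=\int_M[A,\Phi_R]\;dV. \label{helicity}
\ee
\end{prop}

The integrand is built from the helicity pairing of the divergence-free vector fields $R_{kl}$ on $\Sigma$ (see \cite{ArKh}).

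\bigskip
\noindent{\it Proof}: Let $\pi:E\to M$ be the indicatrix bundle, with its product orientation. Put $\theta^i:=dy^i+N^i_kdx^k$. A form on $E$ has type $(p,q)$ if it has degree $p$ in the $dx^k$ and degree $q$ in the $\theta^i$. Let ${\cal F}^p$ be the space of forms of degree at least $p$ in the $dx^k$. Then $d{\cal F}^p\subset{\cal F}^p$ and ${\cal F}^5=0$. For a form of type $(p,q)$, the $(p,q+1)$-part of its differential is the differential $d_V$ along the fibers. A $d_V$-closed form of type $(p,1)$ or $(p,2)$ is $d_V$-exact, and so is a form of type $(0,3)$ with zero fiber integrals. This follows from Hodge theory on $\mathbb S^3$ in local trivializations and a partition of unity on $M$.

The forms $\Theta:=\theta^1\wedge\cdots\wedge\theta^4$ and $\hat\omega:=\iota_{\bf y}\Theta$ are globally defined on $TM\setminus\{0\}$. We have
\[ d\theta^i=\tfrac12R^i_{\ kl}\,dx^k\wedge dx^l+\Gamma^i_{jk}\,\theta^j\wedge dx^k,\ \ \ \ \ \ \Gamma^i_{ik}={\bf S}_{\cdot k}=0. \]
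Hence $d\Theta=\frac12dx^k\wedge dx^l\wedge\iota_{R_{kl}}\Theta$, and $d\hat\omega=4\Theta-\iota_{\bf y}d\Theta$. On $E$ we have $\ell_i\theta^i=dF=0$, so $\Theta=0$. Thus on $E$,
\[ d\hat\omega=\Phi:=\tfrac12\,dx^k\wedge dx^l\wedge\iota_{R_{kl}}\hat\omega. \]
The form $\Phi$ has type $(2,2)$ and equals $\Phi_R$ over each point. It is closed, so $d_V\Phi=0$. Therefore $\Phi=d_VA$ for a form $A$ of type $(2,1)$. By (\ref{sym}), $[A,\Phi_R]$ is independent of the primitive. Put
\[ \Pi:=\frac{1}{2\pi^2}(\hat\omega-A). \]
Then $\Pi$ has fiber integral $1$, and $d\Pi\in{\cal F}^3$. We compute $\int_E\Pi\wedge d\Pi$ in two ways. Recall that $\int_Ea\wedge db$ is symmetric in the $3$-forms $a$ and $b$.

First, for reasons of type, $\hat\omega\wedge\Phi=0$ and $A\wedge dA=A\wedge\Phi$. So
\be
4\pi^4\int_E\Pi\wedge d\Pi=-2\int_EA\wedge\Phi+\int_EA\wedge dA=-\int_M[A,\Phi_R]\;dV. \label{first}
\ee

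Second, let $\psi$ be a global angular form of $E$ \cite[\S11]{BoTu}. It has fiber integral $1$, and $d\psi=-\pi^*\epsilon$ with $\int_M\epsilon=\eu(M)$. The form $\gamma:=\Pi-\psi$ has zero fiber integrals, and $d\gamma\in{\cal F}^3$. Its $(0,3)$-part is $d_V$-exact, so after subtracting an exact form we may assume that $\gamma\in{\cal F}^1$. Since $d\gamma\in{\cal F}^3$, the $(1,2)$-part of $\gamma$ is now $d_V$-closed, and we remove it in the same way. Then we remove the $(2,1)$-part. We obtain
\[ \Pi=\psi+\gamma'+d\kappa,\ \ \ \ \ \gamma'\in{\cal F}^3. \]
The forms $\gamma'\wedge d\psi$ and $\gamma'\wedge d\gamma'$ lie in ${\cal F}^6=0$. Hence
\be
\int_E\Pi\wedge d\Pi=\int_E\psi\wedge d\psi=-\eu(M). \label{second}
\ee
Now (\ref{helicity}) follows from (\ref{first}) and (\ref{second}). \qed

\bigskip
Suppose now that $F$ is Einstein and $\chi=0$. By Lemma \ref{lemclosed}, the form $\alpha\wedge\beta$ of type $(2,2)$ is closed. Choose $\zeta$ of type $(2,1)$ with
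\be
d\zeta=\alpha\wedge\beta,\ \ \ \ \ \ \mbox{and set}\ \ \ \ Q(x):=[\zeta,d\zeta]. \label{Q}
\ee
By (\ref{sym}), $Q$ does not depend on $\zeta$. It vanishes wherever $W$ does.

\begin{thm}\label{thmGB}
Let $(M,F)$ be a closed oriented Einstein Finsler $4$-manifold with ${\bf S}=0$. Then
\be
\eu(M)=\frac{1}{4\pi^4}\int_M\Big\{3\pi^2\lambda^2+\frac79\|W\|^2+\frac{16}{9}Q\Big\}\,dV. \label{GB}
\ee
\end{thm}

For the proof we need an explicit primitive of $\Phi_R$. Let $B=B_y$, $y\in\Sigma$, be a family of endomorphisms of $V$ with $By=0$ and $B(V)\subset T_y\Sigma$. Define a form of type $(2,1)$ by
\[ a_B:=\tfrac12\,dx^k\wedge dx^l\wedge a_{kl},\ \ \ \ \ \ a_{kl}(v):=\mu(y,e_k,e_l,Bv),\ \ \ v\in T_y\Sigma. \]
We will take $B=W$ and $B=h$, where $he_k:=e_k-\ell_k{\bf y}$ is the projection onto $T_y\Sigma$. For a family $U$ as above, define the endomorphism $\hat U$ by $\hat Ue_k:=U_{kl}y^l$.

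\begin{lem}\label{lempair}
$\displaystyle [a_B,\Phi_U]=-\int_\Sigma\tr(B\hat U)\,\omega$.
\end{lem}
{\it Proof}: At $y\in\Sigma$, use a basis $v_0=y,v_1,v_2,v_3$ of $V$ such that $v_1,v_2,v_3$ are tangent to $\Sigma$ and $\mu(v_0,v_1,v_2,v_3)=1$. In this basis $a_{0l}=0$. So
\[ a_B\wedge\Phi_U=\sum a_{ij}(U_{0m})\;dx^1\wedge\cdots\wedge dx^4\wedge\omega, \]
where $(i,j,m)$ runs over the cyclic permutations of $(1,2,3)$. We have $U_{0m}=-\hat Uv_m$, and $a_{ij}(v)$ is the $v_m$-component of $Bv$. Thus the sum equals $-\tr(B\hat U)$. \qed

\bigskip
Consider the following three families of vector fields on $\Sigma$:
\[ X_{kl}:=\ell_le_k-\ell_ke_l,\ \ \ \ \ \ Y_{kl}:=\ell_lW_k-\ell_kW_l,\ \ \ \ \ \ W_{kl}:=W^i_{\ kl}e_i. \]
By (\ref{decomp}), $R_{kl}=\lambda X_{kl}+W_{kl}$, so all three are tangent to $\Sigma$. The associated endomorphisms are $h$, $W$ and $W$, respectively. Further,
\be
\Phi_R=\lambda\Phi_X+\Phi_W,\ \ \ \ \ \ \Phi_Y=-\alpha\wedge\beta. \label{PhiR}
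\ee

\begin{lem}\label{lemprimitive}
$da_h=-2\Phi_X$ and $da_W=-3\Phi_W-4\,\alpha\wedge\beta$.
\end{lem}
{\it Proof}: For $B=h$, the form $a_{kl}$ is the restriction of $\iota_{\bf y}\iota_{e_l}\iota_{e_k}\mu$ to $\Sigma$. By Cartan's formula, its differential is the restriction of $2\,\iota_{e_l}\iota_{e_k}\mu$. Writing $e_k=\ell_k{\bf y}+he_k$, we find that this equals
\[ 2\big(\ell_k\,\iota_{he_l}\omega-\ell_l\,\iota_{he_k}\omega\big)=-2\,\iota_{X_{kl}}\omega. \]
This proves the first identity.

Let $B=W$. Since $\tr\, W=0$ and $Wy=0$,
\[ \mu(y,We_k,e_l,v)+\mu(y,e_k,We_l,v)+\mu(y,e_k,e_l,Wv)=0. \]
Thus $a_{kl}$ is the restriction of $z_{lk}-z_{kl}$, where $z_{kl}:=\iota_{e_l}\iota_{W_k}\iota_{\bf y}\mu$. By Cartan's formula and (\ref{Cartan}),
\begin{eqnarray*}
dz_{kl}&=&{\cal L}_{e_l}(\iota_{W_k}\iota_{\bf y}\mu)-\iota_{e_l}d(\iota_{W_k}\iota_{\bf y}\mu)\\
&=&\iota_{W_{k\cdot l}}\iota_{\bf y}\mu+\iota_{W_k}\iota_{e_l}\mu+5\,\iota_{e_l}\iota_{W_k}\mu\\
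&=&\iota_{W_{k\cdot l}}\iota_{\bf y}\mu-4\,\iota_{W_k}\iota_{e_l}\mu.
\end{eqnarray*}
The restriction of $\iota_{W_k}\iota_{e_l}\mu$ to $\Sigma$ is $\ell_l\,\iota_{W_k}\omega$. Hence
\[ da_{kl}=-3\,\iota_{W_{kl}}\omega+4\,\iota_{Y_{kl}}\omega. \]
The second identity now follows from (\ref{PhiR}). \qed

\bigskip
\noindent{\it Proof of Theorem \ref{thmGB}}: By (\ref{chi}), $\chi=0$. Put
\[ A_0:=-\frac\lambda2\,a_h,\ \ \ \ \ \ A_1:=-\frac13\,(a_W+4\zeta). \]
By Lemma \ref{lemprimitive}, $dA_0=\lambda\Phi_X$ and $dA_1=\Phi_W$. So we may take $A=A_0+A_1$ in Proposition \ref{propGB}. Recall that $\int_\Sigma\omega=2\pi^2$. By Lemma \ref{lempair} and (\ref{sym}),
\[ [A_0,dA_0]=\frac{\lambda^2}{2}\int_\Sigma\tr(h)\,\omega=3\pi^2\lambda^2, \]
\[ [A_1,dA_0]=[A_0,dA_1]=\frac\lambda2\int_\Sigma\tr(W)\,\omega=0. \]
Lemma \ref{lempair} and (\ref{PhiR}) also give
\[ [a_W,\Phi_W]=-\|W\|^2,\ \ \ \ \ \ [a_W,d\zeta]=-[a_W,\Phi_Y]=\|W\|^2. \]
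By (\ref{sym}),
\[ [\zeta,\Phi_W]=[A_1,d\zeta]=-\frac13\big(\|W\|^2+4Q\big). \]
Therefore
\[ [A_1,dA_1]=\frac13\|W\|^2+\frac49\big(\|W\|^2+4Q\big)=\frac79\|W\|^2+\frac{16}9Q. \]
Substituting these values in (\ref{helicity}) gives (\ref{GB}). \qed

\section{Proof of Theorem \ref{thm4}}

In view of Theorem \ref{thmGB}, what remains is to determine the sign of $Q$. We use two facts from the theory of valuations; see \cite[\S2]{BKW} for background.

Let $K\subset\mathbb R^4$ be a convex body. Its normal cycle ${\rm nc}(K)\subset\mathbb R^4\times\mathbb S^3$ consists of the pairs $(p,u)$ such that $u$ is an outer unit normal of $K$ at $p$. A real translation-invariant form $\zeta$ of type $(2,1)$ on $\mathbb R^4\times\mathbb S^3$ defines a smooth valuation of degree two,
\be
\phi(K):=\int_{{\rm nc}(K)}\zeta. \label{valuation}
\ee
The Bernig-Fu convolution $\phi*\phi$ \cite{BeFu} is then a real number. Suppose that $d\zeta$ is divisible by the contact form $\sum u_i\,dx^i$. Then $d\zeta$ is the Rumin differential of $\zeta$, and
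\be
\int_{\mathbb S^3}\zeta\wedge d\zeta=(\phi*\phi)\;dx^1\wedge\cdots\wedge dx^4 \label{pairing}
\ee
(\cite[Proposition 4.2]{Wa}; see \cite[\S2.4]{BKW}).

The second fact is the Hodge-Riemann relation in degree two.

\begin{thm}\label{thmHR} {\rm (\cite{KoWa}\cite{BKW})}
Let $C\subset\mathbb R^4$ be a convex body whose boundary is smooth and has positive Gauss curvature. Let $\phi$ be as in (\ref{valuation}), and suppose that
\[ (L_C\phi)(K):=\frac{d}{dt}\Big|_{t=0}\phi(K+tC)=0 \]
for all convex bodies $K$. Then $\phi*\phi\geq0$.
\end{thm}

In dimension four this is proved in \cite[\S1.1]{KoWa}, where the passage from the ball to a general body $C$ is credited to R. van Handel. It is also the case $n=4$, $k=2$ of the main theorem of \cite{BKW}.

\begin{prop}\label{propQ}
Let $F$ be an Einstein metric with $\chi=0$ on a $4$-manifold. Then $Q\geq0$ at every point.
\end{prop}
{\it Proof}: Identify $V$ with $\mathbb R^4$ by the coordinates, and let $C:=\{y\in V\,|\,F(x,y)\leq1\}$. Since $F$ is strongly convex, $\pa C=\Sigma$ has positive Gauss curvature. The Gauss map $y\mapsto u=\ell/|\ell|$ is an orientation preserving diffeomorphism $\Sigma\to\mathbb S^3$. We use it to identify $V\times\Sigma$ with $\mathbb R^4\times\mathbb S^3$. The contact form becomes $\alpha/|\ell|$.

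Let $\zeta$ be the form in (\ref{Q}), and let $\phi$ be its valuation. Since $d\zeta=\alpha\wedge\beta$ is divisible by the contact form, (\ref{pairing}) gives
\[ Q=\phi*\phi. \]
By Theorem \ref{thmHR}, it suffices to show that $L_C\phi=0$.

As $L_C\phi$ is a continuous valuation, we may assume that $\pa K$ is smooth with positive curvature. The point of $\pa(K+tC)$ with normal $u$ is $p+ty$, where $p\in\pa K$ and $y\in\Sigma$ are the points with normal $u$. So ${\rm nc}(K+tC)$ is the image of the closed manifold ${\rm nc}(K)$ under the time $t$ flow of the vector field $T:=y^k\,\pa/\pa x^k$. Hence
\[ (L_C\phi)(K)=\int_{{\rm nc}(K)}{\cal L}_T\zeta=\int_{{\rm nc}(K)}\iota_T(\alpha\wedge\beta). \]
Now $\iota_T\alpha=\ell_ky^k=1$ and $\iota_T\beta=y^k\iota_{W_k}\omega=0$. Thus $\iota_T(\alpha\wedge\beta)=\beta$. By Lemma \ref{lemclosed}, $\beta$ is a closed form of type $(1,2)$, so it is exact. Its integral over ${\rm nc}(K)$ is therefore zero. \qed

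\bigskip
\noindent{\it Proof of Theorem \ref{thm4}}: By Proposition \ref{propiso}, ${\bf S}=0$ and $\chi=0$. By Theorem \ref{thmSchur}, $\lambda$ is constant. Passing to the orientation cover if necessary, we may assume that $M$ is oriented. Then (\ref{Berger}) follows from Theorem \ref{thmGB} and Proposition \ref{propQ}.

If $\eu(M)=3\lambda^2\Vol(M)/(4\pi^2)$, then $W=0$ by (\ref{Berger}), so ${\bf K}=\lambda$. Conversely, if $W=0$, then $Q=0$, and (\ref{GB}) gives this equality. In particular, $\eu(M)=0$ if and only if $\lambda=0$ and $W=0$, that is, ${\bf K}=0$. By Theorem \ref{thmAZ}, this holds if and only if $F$ is locally Minkowskian. \qed

\bigskip
\noindent{\it Proof of Corollary \ref{corChern}}: A locally Minkowskian manifold carries a flat Riemannian metric. Indeed, its Berwald connection is a flat torsion-free linear connection which preserves $F$. It therefore preserves the inner product $\langle y^iy^j\rangle$ on $T^*M$. Part (b) now follows from Theorem \ref{thm4}.

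For (a), a Riemannian metric of constant curvature satisfies both conditions. Conversely, under either condition $F$ has constant flag curvature $\lambda$ by Theorem \ref{thm3}. If $\lambda\leq0$, then $M$ is hyperbolic or flat by Theorem \ref{thmAZ}. If $\lambda>0$, then $\pi_1(M)$ is finite by the Bonnet-Myers theorem \cite{BaChSh}. Hence $M$ is a spherical space form by Perelman's theorem (see \cite{MoTi}). \qed

\section{Examples}

In this section we compare (\ref{GB}) with the Riemannian formula and discuss the sharpness of our theorems.

\begin{ex}{\rm
Let $F$ be a Riemannian Einstein metric on a closed oriented $4$-manifold, with Weyl tensor $W_{ijkl}$. Averaging over $\mathbb S^3$ gives
\[ \|W\|^2=\frac{\pi^2}{8}\,W_{ijkl}W^{ijkl}. \]
So the Gauss-Bonnet-Chern formula reads
\[ \eu(M)=\frac1{4\pi^4}\int_M\big\{3\pi^2\lambda^2+\|W\|^2\big\}\,dV. \]
Comparing with (\ref{GB}), we get $\int_MQ\,dV=\frac18\int_M\|W\|^2dV$, in agreement with Proposition \ref{propQ}.
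}\end{ex}

\begin{ex}{\rm
Let $(M,\bar g)$ be a closed Riemannian Einstein $4$-manifold, and let ${\bf v}\neq 0$ be a Killing field with $|{\bf v}|<1$. The shortest time problem gives a non-Riemannian Randers metric $F$, defined by
\[ \Big|\frac{y}{F(x,y)}-{\bf v}_x\Big|=1. \]
It is Einstein with the same $\lambda$ as $\bar g$, and ${\bf S}=0$ \cite{BaRo}. Its volume form is that of $\bar g$ \cite[\S3]{Sh1}.

On the unit sphere $\mathbb S^4$ we have $\lambda=1$ and $\Vol(M)=8\pi^2/3$. Hence
\[ \frac{3\lambda^2}{4\pi^2}\Vol(M)=2=\eu(\mathbb S^4). \]
So (\ref{Berger}) is sharp, and equality is attained by non-Riemannian metrics. On $\mathbb{CP}^2$ and $\mathbb S^2\times\mathbb S^2$ the left side equals $3/2$ and $4/3$, while the Euler characteristics are $3$ and $4$. These metrics have $W\neq0$.
}\end{ex}

\begin{ex}{\rm
The three-dimensional metric in \cite[Theorem 1.1]{Sh1} has ${\bf K}=0$ and ${\bf S}=0$, and it is not locally Minkowskian. So the last assertion of Theorem \ref{thm3} cannot be strengthened to local Minkowski rigidity.

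Cheng and Shen \cite{ChSh} used a Killing form on $\mathbb S^3$ to construct singular metrics with $\Ric=2F^2$, $0$ and $-2F^2$ whose flag curvature is not constant. Our proof does not apply to them, since it integrates over the whole indicatrix. Theorem \ref{thm3} shows that no such example with $\chi=0$ can be regular in all directions, even over a small open set.
}\end{ex}

We leave two questions open. Does the inequality $\eu(M)\geq0$ follow from (\ref{tensorEinstein}) alone? Does the Hitchin-Thorpe inequality hold for Einstein Finsler metrics with ${\bf S}=0$? A positive answer to the second would give simply connected $4$-manifolds with no such metric.

\end{document}
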